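\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
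\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\lb}{\overline{\lie{l}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Holonomic $\mathscr{D}$-modules on parabolic basic affine spaces and spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be any parabolic subgroup of a complex reductive group $G$, with unipotent radical $N$.
We show that the algebras of differential operators on $G/N$ and $G/[P,P]$ are simple and finitely generated, and satisfy the Bernstein inequality.
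All cohomology groups of holonomic $\mathscr{D}$-modules on these spaces are holonomic and of finite length.
The main tool is a family of translation operators built from the Casimir element.

We extend the finiteness of length to a class of smooth spherical varieties containing all the horospherical and all the symmetric ones.
In this class the algebra of differential operators need not be simple.
We also obtain a finiteness theorem for the $\mathfrak{n}$-cohomologies of $\mathfrak{g}$-modules realized by holonomic $\mathscr{D}$-modules.
\end{abstract}

\section{Introduction}

On a smooth affine variety, the global sections of a holonomic $\sD$-module have finite length over the algebra of differential operators.
On other varieties this can fail even for the structure sheaf.
For example, the punctured cone over a smooth plane cubic has no differential operator of negative degree \cite{BGG72}, so its ring of functions has infinite length.
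Kitagawa \cite[Theorem 1.1]{Ki24} proved that holonomicity is preserved by taking global sections on the basic affine space, and applied this to the branching problem.
Our purpose is to replace the Borel subgroup in this theorem by an arbitrary parabolic subgroup, and then to pass to spherical varieties.

Let $G$ be a connected reductive algebraic group over $\CC$ and $P=LN$ a parabolic subgroup with Levi factor $L$ and unipotent radical $N$.
Let $K$ be a connected semisimple normal subgroup of $L$, and set $X\coloneqq G/KN$.
The extreme cases are the parabolic basic affine space $G/N$ and the Braverman--Kazhdan space $G/[P,P]$.
Write $\cD_X\coloneqq\Gamma(\sD_X)$.
As in \cite{Ki24}, a $\cD_X$-module is called holonomic if it is finitely generated and its Gelfand--Kirillov dimension is at most $\dim X$.
We prove the following theorem in Subsection \ref{sub:holonomic}.

\begin{theorem}\label{intro:main}
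Let $X=G/KN$ be as above.
\begin{enumerate}
\item The algebra $\cD_X$ is simple and finitely generated. Every non-zero finitely generated $\cD_X$-module $M$ satisfies $\GKdim M\geq\dim X$.
\item For any holonomic $\sD_X$-module $\cM$ and $i\in\NN$, the $\cD_X$-module $H^i(X,\cM)$ is holonomic and has finite length.
\item For any holonomic $\cD_X$-module $M$, the localization $\sD_X\otimes_{\cD_X}M$ is holonomic.
\end{enumerate}
\end{theorem}

When $P$ is a Borel subgroup, the structure of $\cD_X$ is known from \cite{BBP02,LS06,GR15}, and (2) and (3) are in \cite{Ki24}.
Hsu \cite{Hs26} treated $G/[P,P]$ for a maximal parabolic subgroup $P$ of an almost simple group not of type $E$ or $F$.
In that case he proved simplicity, the noetherian property and the Bernstein inequality, and developed a theory of $D$-modules.
These works use Fourier transforms of $\cD_X$.
For $G/N$ with $G=\mathrm{GL}_n$ or $\mathrm{SL}_n$, finite generation of the classical counterpart $\cO(T^*(G/N))$ is due to Gannon--Webster \cite{GW25}.
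Our proof uses no Fourier transform and is uniform in $G$ and $P$.

We say that a spherical $G$-variety is \textit{of induced type} if its open orbit is isomorphic to the open orbit of $G\times^PS$, for some parabolic subgroup $P=LN$ and some smooth affine $L$-variety $S$ with trivial $N$-action.
The case $P=G$ covers all spherical varieties with reductive generic stabilizer, such as symmetric varieties and equivariant embeddings of reductive groups.
The case where $S$ is a torus covers all horospherical varieties.

\begin{theorem}\label{intro:spherical}
Let $X$ be a smooth spherical variety of induced type.
Let $\sA_X$ be $\sD_X$ or its twist by a product of complex powers of line bundles.
For any holonomic $\sA_X$-module $\cM$ and $i\in\NN$, the $\Gamma(\sA_X)$-module $H^i(X,\cM)$ has finite length.
\end{theorem}

No affineness or positivity is assumed here.
The theorem applies, for instance, to the wonderful compactification of every adjoint symmetric space.
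Cohomology of line bundles on some of these compactifications of small rank was studied as a module over differential operators by Dejoncheere \cite{De16}.
The theorem also gives finite length of local cohomology for singular affine spherical varieties of induced type (Corollary \ref{cor:local}).
For results of this kind on other singular rings, see \cite{AHJNTW,JL24}.
In the generality of Theorem \ref{intro:spherical}, the algebra $\cD_X$ is not always simple (Proposition \ref{prop:example}).

The next theorem, proved in Section \ref{sec:cohomology}, extends \cite[Theorem 1.3]{Ki24} from Borel subalgebras to all parabolic subalgebras.

\begin{theorem}\label{intro:cohomology}
Let $Y$ be a smooth $G$-variety and $\sA_Y$ a $G$-equivariant algebra of twisted differential operators whose quasi-coherent modules are all acyclic.
Let $\cM$ be a holonomic $\sA_Y$-module and $i\in\NN$.
Then the $\lie{l}$-action on $H^i(\lie{n};\Gamma(\cM))$, twisted by a character, extends to a $(\Gamma(\sA_Y)\otimes\cD_{G/N})^G$-module structure of finite length.
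\end{theorem}

Two natural statements are not proved here.
We do not know whether Theorem \ref{intro:spherical} holds for all smooth spherical varieties.
We also do not show that $\cD_{G/KN}$ is noetherian, and our arguments do not need it.

The idea of the proof is as follows.
The center $Z$ of $\cU(\lie{l}/\lie{k})$ is a polynomial subalgebra of $\cD_{G/KN}$.
We construct operators that move any point of the $Z$-support of a module away from a fixed center, in a full-dimensional cone of directions.
Thus the support grows too fast to lie on a hypersurface of small degree, and this gives the Bernstein inequality.

Several ingredients have classical models.
Splitting a filtration by central characters comes from the translation principle \cite{Ja79,BB81}, and the estimate for $K\neq1$ is the one used in the weakly fair range \cite{Vo88}.
The trace computation follows \cite{Be90}.
For tori, chamber arguments of our type appear in \cite{MV98}.
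The final dimension count is the usual proof of the Bernstein inequality, in the form used in \cite{AHJNTW,Hs26}.

Section 2 collects general lemmas.
In Section 3 we prove the Bernstein inequality for $\cD_{G/KN}$ and for certain subalgebras, and deduce Theorem \ref{intro:main}.
The subalgebras are used in Section 4 to prove Theorem \ref{intro:spherical}.
Section 5 deals with $\lie{n}$-cohomologies.

\subsection*{Notation and convention}

Varieties are irreducible, quasi-projective and defined over $\CC$, and spherical varieties are normal.
A TDO is an algebra of twisted differential operators that is Zariski locally isomorphic to $\sD_X$.
The global sections of $\sD_X$ and $\sA_X$ are written $\cD_X$ and $\cA_X$.
German letters denote Lie algebras.
We write $\wt V$ for the multiset of weights of $V$, and $\Var(I)$ for the zero set of an ideal $I$.

\section{Preliminary}

In this section, we record the general facts needed later.
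We freely use Kashiwara's equivalence, the finite length of holonomic $\sD$-modules, and the stability of holonomicity under direct and inverse images \cite{HTT08}.

\subsection{Growth and invariants}

The algebra of differential operators on a smooth affine variety has a filtration by finite-dimensional subspaces whose graded algebra is commutative and finitely generated.
The theory of Hilbert polynomials then gives the following fact.
See \cite[Sections 8.6 and 15.1]{MR01} and \cite[Subsection 3.3]{Ki24}.

\begin{fact}\label{fact:growth}
Let $U$ be a smooth affine variety and $M$ a finitely generated $\cD_U$-module.
Then $\GKdim M$ is the dimension of the characteristic variety of $M$.
If $M$ is holonomic and $F\subset\cD_U$ is a finite-dimensional subspace, then $M$ has an exhaustive increasing filtration with $FM_n\subset M_{n+1}$ and $\dim M_n=O(n^{\dim U})$.
\end{fact}

\begin{lemma}\label{lem:invariant}
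Let a reductive group $J$ act rationally and compatibly on an algebra $\cA$ and on an $\cA$-module $M$ of finite length.
Then $M^J$ has finite length over $\cA^J$.
\end{lemma}

\begin{proof}
The Reynolds operator gives $(\cA M')^J=M'$ for every $\cA^J$-submodule $M'\subset M^J$.
\end{proof}

\subsection{Open subsets}

For a differential operator $a$, a non-zero function $f$ and $t\geq1$, we have the finite expansion
\begin{equation}\label{eq:ore}
af^{-t}=\sum_{j\geq0}\binom{t+j-1}{j}f^{-t-j}(\ad f)^j(a).
\end{equation}
A smooth quasi-affine variety $X$ is covered by affine open subsets $X_f=\{f\neq0\}$ with $f\in\cO(X)$.
Sections of a quasi-coherent sheaf on $X_f$ are obtained from global sections by inverting $f$.
Hence \eqref{eq:ore} has two consequences.
A differential operator between vector bundles on $X$ is determined by its action on global sections.
A differential operator on a dense open subset of $X$ that preserves $\cO(X)$ belongs to $\cD_X$.

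The next lemma allows us to test finiteness on a dense open subset.

\begin{lemma}\label{lem:generic}
Let $X$ be a smooth variety, $X_0\subset X$ a dense open subset and $\cA\to\cD_X$ an algebra homomorphism.
Suppose that, for every affine open $U\subset X_0$, every holonomic $\cD_U$-module has finite length over $\cA$.
Then $H^i(X,\cM)$ has finite length over $\cA$ for every holonomic $\sD_X$-module $\cM$.
\end{lemma}

\begin{proof}
By the \v{C}ech complex, it suffices to treat $\Gamma(V,\cM)$, where $V\subset X$ is affine open and $\cM$ is an irreducible holonomic $\sD_V$-module.
Let $i\colon C\hookrightarrow V$ be the support of $\cM$.
Restriction to an open subset meeting $C$ is injective on $\Gamma(V,\cM)$.
So we may shrink $V$ and assume the following.
There is an \'etale map $x=(x_1,\ldots,x_d)\colon V\to\CC^d$ with $C=\{x_1=\cdots=x_c=0\}$, and $\cM=i_+\cL$ for a vector bundle $\cL$ with flat connection on $C$.

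The map $x'=(x_{c+1},\ldots,x_d)\colon C\to\CC^{d-c}$ is affine and \'etale.
Hence $\cL'\coloneqq x'_*\cL$ is holonomic and torsion-free, and $x'^*\cL'\to\cL$ is surjective.
The holonomic module
\[
\cM'\coloneqq x^*\bigl(\cO_{\CC^c}[(x_1\cdots x_c)^{-1}]\boxtimes\cL'\bigr)
\]
is torsion-free over $\cO_V$.
The first factor maps onto the delta module at $0\in\CC^c$, so $\cM'$ maps onto $i_+x'^*\cL'$ and hence onto $\cM$.
Therefore $\Gamma(V,\cM)$ is a quotient of $\Gamma(V,\cM')$, which embeds in $\Gamma(U,\cM')$ for any non-empty affine open $U\subset V\cap X_0$.
\end{proof}

\section{Parabolic basic affine space}

In this section, $X=G/KN$ and $d=\dim X$.
We construct the translation operators and derive the Bernstein inequality from them.

\subsection{Functions and invariant operators}

Fix a maximal torus $T\subset L$ and a Borel subgroup $B$ with $T\subset B\subset P$.
Let $W$ be the Weyl group of $G$.
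Let $\rho$ and $\rho_K$ be the half sums of the positive roots of $G$ and $K$.
Fix a $W$-invariant inner product on the real span of the weights, extend it bilinearly to $\lie{t}^*$, and put $Q(\lambda)=(\lambda,\lambda)$.
For a dominant weight $\nu$, let $V_\nu$ be the irreducible $G$-module of highest weight $\nu$.
Then $E_\nu\coloneqq V_\nu^N$ is the irreducible $L$-module of highest weight $\nu$.
Let $\Omega$ be the Casimir element of $\lie{g}$, shifted so that it acts on $V_\nu$ and $V_\nu^*$ by $Q(\nu+\rho)$.

The group $\Lb\coloneqq L/K$ acts on $X$ from the right.
Let $\Lambda$ be the lattice of characters of $T$ trivial on $T\cap K$, and $\Lambda^+$ its set of $G$-dominant elements.
Then $\lie{a}^*\coloneqq\Lambda\otimes\CC$ is the orthogonal complement of the roots of $K$, and $\sigma\coloneqq\rho-\rho_K$ lies in $\lie{a}^*$.
Let $\Wb\subset W$ be the Weyl group of $\Lb$, and let $\pi(\eta)\coloneqq\prod_\alpha(\eta,\alpha)$ be the product over the positive roots of $\Lb$.

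The variety $X$ is quasi-affine and $R\coloneqq\cO(X)$ is finitely generated \cite{Gr97}.
As a $G\times\Lb$-module,
\[
R=\bigoplus_{\nu\in\Lambda^+}R_\nu,\qquad R_\nu\simeq V_\nu^*\otimes E_\nu .
\]
We put $R_\nu=0$ for $\nu\notin\Lambda^+$.
Let $Z$ be the center of $\cU(\lb)$.
We identify it with $\CC[\lie{a}^*]^{\Wb}$ in such a way that $z\in Z$ acts on $R_\nu$ by $z(\nu+\sigma)$.
Since $\Lambda^+$ is Zariski dense in $\lie{a}^*$, the algebra $Z$ embeds in $\cD_X$.
Elements of $Z\otimes Z$ are written as polynomials $r(\eta,\xi)$ on $\lie{a}^*\times\lie{a}^*$.

If $a\in\cD_X$ lies in a $G$-submodule that is a quotient of $V^*$, where $V$ is finite-dimensional, then
\begin{equation}\label{eq:shift}
aR_\nu\subset\sum_{\kappa\in\wt V}R_{\nu+\kappa}.
\end{equation}
We say that $a$ has \textit{amplitude} at most $n$ if $aR_\nu\subset\bigoplus_{|\nu'-\nu|\leq n}R_{\nu'}$ for all $\nu$.
Amplitude is subadditive under products.
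By \eqref{eq:shift}, every operator has finite amplitude, and elements of $R_\nu$ have amplitude at most $|\nu|$.

\subsection{Translation operators}

Let $\mu\in\Lambda$, and let $V$ be the irreducible $G$-module with extremal weight $\mu$.
Let $E$ be the composition factor of the $P$-module $V$ that has the weight $\mu$.
For a root $\alpha$ of $K$ we have $|\mu\pm\alpha|>|\mu|$, so the vector of weight $\mu$ is fixed by $K$.
Hence $E$ is an $\Lb$-module.

\begin{proposition}\label{prop:translation}
There exist $\psi\in\Hom(E,V)\otimes\cD_X$, $\varphi\in\Hom(V,E)\otimes\cD_X$ and $q\in Z\otimes Z$ with the following properties.
\begin{enumerate}
\item The matrix entries of $\psi$ map $R_\nu$ into $\sum_{\kappa\in\wt V}R_{\nu+\kappa}$, and those of $\varphi$ map it into $\sum_{\kappa\in\wt V}R_{\nu-\kappa}$.
\item For $r=\sum r'\otimes r''\in Z\otimes Z$, put $\psi^r\coloneqq\sum r''\psi r'$ and $\varphi^r\coloneqq\sum r'\varphi r''$.
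For $z\in Z$, the operator $\tau^r(z)\coloneqq\sum_{i,j}\varphi^r_{ij}\,z\,\psi^r_{ji}$ lies in $Z$, and
\begin{equation}\label{eq:trace}
\pi(\eta)\,\tau^r(z)(\eta)=\sum_{\kappa\in\wt E}(r^2q)(\eta,\eta+\kappa)\,z(\eta+\kappa)\,\pi(\eta+\kappa).
\end{equation}
\item $q(\eta,\eta+\mu)$ is a product of factors $2(\eta,\mu-\kappa)+c_\kappa$ with $\kappa\in\wt V$ and $c_\kappa>0$.
\item If $\mu$ is a dominant character of $P$, the entries of $\psi$ lie in $R_\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a composition series $0=V^0\subset\cdots\subset V^s=V$ of the $P$-module $V$, with quotients $E^i$ and $E=E^{i_0}$.
On $\cV\coloneqq V\otimes\cO_X$, let $G$ act diagonally and let $\Lb$ act on the second factor.
A local section $f$ corresponds to the function $\tilde f(g)=g^{-1}f(gKN)$ on $G$.
On these functions $G$ acts by left translation, and $l\in L$ acts by $\tilde f\mapsto l\tilde f(\,\cdot\,l)$.
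The sections for which $\tilde f$ takes values in $V^i$ form a $G\times\Lb$-stable subbundle $\cV^i$.
For $\cE^i\coloneqq\cV^i/\cV^{i-1}$ we have
\[
\Gamma(\cE^i)=\bigoplus_\nu V_\nu^*\otimes(E_\nu\otimes E^i)^K,
\]
where $\nu$ runs over all dominant weights of $G$.

Write each weight as $\lambda=\lambda'+\lambda''$, with $\lambda'\in\lie{a}^*$ and $\lambda''$ in the span of the roots of $K$.
Let $\Pi^i$ be the multiset of $T$-weights on the space of $K$-highest weight vectors of $E^i$.
It is $\Wb$-stable, and all $\kappa\in\Pi^i$ have the same $\kappa''$.
If the summand for $\nu$ is non-zero, then $\nu''$ and $\kappa''$ are the highest weights of dual $K$-modules, so $Q(\nu''+\rho_K)=Q(\kappa''+\rho_K)$.
Each $\Lb$-type in this summand has highest weight $\nu'+\kappa'$ for some $\kappa\in\Pi^i$.
On it, $Z$ acts through the point $\xi=\nu'+\kappa'+\sigma$, and $\Omega$ acts by
\[
Q(\nu+\rho)=Q(\xi-\kappa')+Q(\kappa''+\rho_K)=Q(\xi-\kappa-\rho_K).
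\]
Hence
\[
q_i\coloneqq\prod_{\kappa\in\Pi^i}\bigl(Q(\xi-\kappa-\rho_K)-\Omega\bigr)\in\CC[\Omega]\otimes Z
\]
annihilates $\Gamma(\cE^i)$, and therefore $\cE^i$.
The $q_i$ act on $\cV$ as commuting differential operators, they preserve the filtration, and $q_i\cV^i\subset\cV^{i-1}$.

We have $\cE^{i_0}=E\otimes\cO_X$, with $G$ acting on $\cO_X$ only and $\Lb$ acting diagonally.
The operator $\prod_{i<i_0}q_i$ kills $\cV^{i_0-1}$, so it induces a map $\psi\colon\cE^{i_0}\to\cV$.
This is a differential operator, because $\cV^{i_0}\to\cE^{i_0}$ locally has an $\cO_X$-linear section.
The operator $\prod_{i>i_0}q_i$ maps $\cV$ into $\cV^{i_0}$, so it induces $\varphi\colon\cV\to\cE^{i_0}$.
Both maps are $G\times\Lb$-equivariant.
Thus the entries of $\psi$ span a sum of quotients of $V^*$, and those of $\varphi$ span a sum of quotients of $V$.
Now (1) follows from \eqref{eq:shift}.
In the situation of (4), take $V^1$ to be the highest weight line.
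Then $\psi$ is the inclusion, whose entries are the matrix coefficients spanning $R_\mu$.

On $E\otimes R_\nu$, the element $\Omega$ acts by $Q(\eta+\rho_K)$ with $\eta=\nu+\sigma$.
We put
\[
q(\eta,\xi)\coloneqq\prod_{i\neq i_0}\prod_{\kappa\in\Pi^i}\bigl(Q(\xi-\kappa-\rho_K)-Q(\eta+\rho_K)\bigr).
\]
At $\xi=\eta+\mu$, the factor for $\kappa$ equals $2(\eta,\mu-\kappa)+|\mu-\kappa|^2+2(\kappa,\rho_K)$.
Here $(\kappa,\rho_K)\geq0$, and $\kappa\neq\mu$ because $\mu$ has multiplicity one in $V$.
This proves (3).

Finally, let $Z\otimes Z$ act on $E\otimes\cO_X$ by letting the first factor act on $\cO_X$ and the second act diagonally.
By equivariance, the matrix $\varphi^rz\psi^r$ is the action of $r(\eta,\xi)^2q(\eta,\xi)z(\xi)$.
It therefore comes from an $\Lb$-invariant element of $\End(E)\otimes\cU(\lb)$, and its trace $\tau^r(z)$ over $E$ lies in $Z$.
The scalar by which $\tau^r(z)$ acts on $E_\nu$ is the trace of this element on $E\otimes E_\nu$, divided by $\dim E_\nu$.
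If $\nu$ is far from the walls of $\Lb$, then $E\otimes E_\nu$ is the sum of the irreducible $\Lb$-modules of highest weights $\nu+\kappa$ $(\kappa\in\wt E)$.
The Weyl dimension formula gives \eqref{eq:trace} at $\eta=\nu+\sigma$, and these points are Zariski dense.
\end{proof}

Let $\varpi$ be the sum of the roots in $\lie{n}$.
It is a dominant character of $P$, and $(\varpi,\alpha)>0$ for every simple root $\alpha$ outside $L$.
For $\mu=\varpi$ and $r=1$, formula \eqref{eq:trace} reads $\sum_j\varphi_jz\psi_j=b(\eta)z(\eta+\varpi)$.
Here $\psi_j\in R_\varpi$, and $b(\eta)\coloneqq q(\eta,\eta+\varpi)$ is non-zero by (3).
Iterating, we obtain
\begin{equation}\label{eq:capelli}
\sum_{j_1,\ldots,j_t}\varphi_{j_1}\cdots\varphi_{j_t}\,\psi_{j_t}\cdots\psi_{j_1}=\prod_{e=0}^{t-1}b(\eta+e\varpi).
\end{equation}
The functions $\psi_{j_t}\cdots\psi_{j_1}$ lie in $R_{t\varpi}$, since $E_\varpi$ is one-dimensional.
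This identity takes the place of the formula \cite[Proposition 3.11]{BBP02} used in \cite{Ki24}.

\subsection{Subalgebras defined by inequalities}\label{sub:walls}

Let $v_1,\ldots,v_k\colon\Lambda\to\ZZ$ be homomorphisms, extended linearly to $\lie{a}^*$.
We assume that there is a $W$-invariant $\zeta\in\lie{a}^*_\RR\coloneqq\Lambda\otimes\RR$ such that
\begin{equation}\label{eq:center}
v_j(\zeta-\sigma)=-1/2\qquad(1\leq j\leq k).
\end{equation}
Set
\[
R^+\coloneqq\bigoplus_{v_1(\nu),\ldots,v_k(\nu)\geq0}R_\nu,\qquad
\cB\coloneqq\{a\in\cD_X: aR^+\subset R^+\}.
\]
The subspace $R^+$ need not be a subalgebra of $R$.
The algebra $\cB$ contains $Z$ and is stable under $G\times\Lb$.
For Theorem \ref{intro:main} we only need the case $k=0$, where $\cB=\cD_X$ and we take $\zeta=0$.

\begin{lemma}\label{lem:cutoff}
For each $n\geq1$ there is a non-zero $y_n\in Z$ of degree $O(n)$ such that $y_na,\,ay_n\in\cB$ for all $a\in\cD_X$ of amplitude at most $n$.
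\end{lemma}

\begin{proof}
Choose $e\in\NN$ with $|v_j(\kappa)|\leq e|\kappa|$ for all $j$ and $\kappa\in\Lambda$, and put
\[
y_n(\eta)\coloneqq\prod_{j=1}^k\ \prod_{w\in\Wb}\ \prod_{m=-en}^{en}\bigl(v_j(w\eta-\sigma)-m\bigr).
\]
This is non-zero, since $v_j\neq0$ by \eqref{eq:center}.
Suppose that $|\nu'-\nu|\leq n$ and $v_j(\nu)\geq0>v_j(\nu')$ for some $j$.
Then $y_n$ annihilates both $R_\nu$ and $R_{\nu'}$, which proves the lemma.
\end{proof}

Remove from $\lie{a}^*_\RR$ the kernels of the forms $v_j\circ w$ $(w\in\Wb)$ and of those forms $(\cdot,\alpha)$, with $\alpha$ a root of $G$, that do not vanish identically on $\lie{a}^*$.
We call the connected components of the remainder \textit{chambers}.
The following proposition is the key step.

\begin{proposition}\label{prop:move}
Let $\cC$ be a chamber and $\mu\in\cC\cap\Lambda$.
With the notation of Proposition \ref{prop:translation}, there is a finite set $\Sigma_\mu\subset Z\otimes Z$ with the following properties.
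\begin{enumerate}
\item For $r\in\Sigma_\mu$, all entries of $\psi^r$ and $\varphi^r$ lie in $\cB$.
\item Let $\eta_0\in\lie{a}^*$ satisfy $\re\eta_0-\zeta\in\overline{\cC}$, and let $I$ be an ideal of $Z$ with $\eta_0+\mu\notin\Var(I)$.
Then $\tau^r(z)(\eta_0)\neq0$ for some $r\in\Sigma_\mu$ and $z\in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Xi\subset\lie{a}^*\times\lie{a}^*$ be the union of the affine subspaces
\[
\{(\eta,\eta+\kappa): v_j(\eta-\sigma)=m\},
\]
taken over all $j$, all $\kappa\in\wt V\cap\Lambda$, and all integers $m$ such that exactly one of $m$ and $m+v_j(\kappa)$ is negative.
This is a finite union.
Let $\Sigma_\mu$ be a finite generating set of the ideal of elements of $Z\otimes Z$ vanishing on $\Xi$.
Passing from $\psi$ to $\psi^r$ multiplies the component $R_\nu\to R_{\nu+\kappa}$ of each entry by $r(\nu+\sigma,\nu+\kappa+\sigma)$.
Passing from $\varphi$ to $\varphi^r$ multiplies the component $R_{\nu+\kappa}\to R_\nu$ by the same scalar.
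This proves (1).

For (2), put $x\coloneqq\re\eta_0-\zeta$.
The vectors $x$ and $\mu$ lie in a common closed Weyl chamber of $G$, so
\begin{equation}\label{eq:extremal}
(x,\kappa)\leq(x,\mu)\qquad(\kappa\in\wt V).
\end{equation}
Since $\zeta$ is orthogonal to the roots, each factor in Proposition \ref{prop:translation} (3) has positive real part at $\eta_0$.
Hence $q(\eta_0,\eta_0+\mu)\neq0$.

We claim that, for $w_1,w_2\in\Wb$ and $\kappa\in\wt V$,
\begin{equation}\label{eq:rigid}
w_1\eta_0+\kappa=w_2(\eta_0+\mu)\quad\Longrightarrow\quad w_1\eta_0=w_2\eta_0,\ \ \kappa=w_2\mu.
\end{equation}
Indeed, taking real parts gives $w_1x+\kappa=w_2x+w_2\mu$.
Pairing with $w_2x$ and using \eqref{eq:extremal} for the weight $w_2^{-1}\kappa$, we obtain $(w_1x,w_2x)\geq|x|^2$.
Thus $w_1x=w_2x$, and the claim follows.

Suppose that $(w_1\eta_0,w_2(\eta_0+\mu))\in\Xi$, with data $j,\kappa,m$.
By \eqref{eq:rigid} and \eqref{eq:center},
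\[
v_j(w_2x)=m+\tfrac12,\qquad v_j(w_2(x+\mu))=m+v_j(\kappa)+\tfrac12 .
\]
These numbers have strictly opposite signs, which is impossible because $x,x+\mu\in\overline{\cC}$.
So the $\Wb\times\Wb$-orbit of $(\eta_0,\eta_0+\mu)$ misses $\Xi$.
Since invariants of a finite group separate disjoint invariant closed sets, some $r\in\Sigma_\mu$ satisfies $r(\eta_0,\eta_0+\mu)\neq0$.
We fix this $r$.

Let $g_\kappa(\eta)$ be the summand for $\kappa$ in \eqref{eq:trace}.
It satisfies $g_{w\kappa}(\eta)=\sgn(w)g_\kappa(w^{-1}\eta)$ for $w\in\Wb$.
Let $W_0$ be the stabilizer of $\eta_0$ in $\Wb$, and $\lie{m}\subset\CC[\lie{a}^*]$ the maximal ideal of $\eta_0$.
Put $e\coloneqq\deg\pi+1$.
By \eqref{eq:rigid}, the point $\eta_0+\kappa$ is $\Wb$-conjugate to $\eta_0+\mu$ only if $\kappa\in W_0\mu$.
Since $x+\mu\in\cC$, we have $\pi(\eta_0+\mu)\neq0$, and $\lie{a}^*\to\lie{a}^*/\Wb$ is \'etale at $\eta_0+\mu$.

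By the Chinese remainder theorem, there is $z\in I$ that vanishes to order at least $e$ at the points $\eta_0+\kappa$ $(\kappa\in\wt E,\ \kappa\notin W_0\mu)$ and has any prescribed jet of order $e-1$ at $\eta_0+\mu$.
The other factors of $g_\mu$ do not vanish at $\eta_0$, so we can arrange
\[
g_\mu\equiv\pi,\qquad g_\kappa\equiv0\quad(\kappa\notin W_0\mu)\pmod{\lie{m}^e}.
\]
Then $g_{w\mu}\equiv\pi$ for all $w\in W_0$.
The weights $w\mu$ are distinct and have multiplicity one in $E$.
Hence \eqref{eq:trace} gives $\pi\cdot(\tau^r(z)-|W_0|)\in\lie{m}^e$.
Since $\pi\notin\lie{m}^e$, we conclude that $\tau^r(z)(\eta_0)=|W_0|\neq0$.
\end{proof}

\subsection{Bernstein inequality}

Put $\ell\coloneqq\dim\lie{a}^*$.
In each chamber, choose $\ell$ linearly independent elements of $\Lambda$.
Let $F\subset\cD_X$ be any finite-dimensional subspace containing
\begin{itemize}
\item $1$, generators of $R$, homogeneous generators of $Z$, and the images of $\lie{g}$ and $\lb$;
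\item the entries of $\varphi$ and $\psi$ for $\mu=\varpi$;
\item the entries of $\varphi^r$ and $\psi^r$ for each chosen $\mu$ and each $r\in\Sigma_\mu$.
\end{itemize}
Let $F^n$ be the span of products of $n$ elements of $F$, with $F^0=\CC$.
Set
\[
F^\infty\coloneqq\bigcup_nF^n,\qquad\cB_n\coloneqq\cB\cap F^n,\qquad\cB_\infty\coloneqq\cB\cap F^\infty .
\]
In this subsection, the constants implicit in $O(n)$ depend only on $F$ and the data fixed above.
Elements of $F^n$ have order and amplitude $O(n)$.
Elements of $Z$ of degree at most $n$ lie in $F^n$.

\begin{lemma}\label{lem:central}
There is a positive integer $C_0$ such that, for all $n\geq1$ and $0\neq a\in\cB_n$, the span of $\cB_\infty\,a\,\cB_{C_0n}$ contains a non-zero element of $Z$ of degree at most $C_0n$.
\end{lemma}

\begin{proof}
Let $J_m$ be the span of $F^maF^m$.
Taking the commutator with an element of $F$ maps $J_m$ into $J_{m+1}$.
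If an operator has positive order, its commutator with some generator of $R$ is non-zero and has smaller order.
Hence $J_{O(n)}$ contains a non-zero function $f$.
It has amplitude $O(n)$, so $f=f\cdot1$ lies in a sum of spaces $R_\nu$ with $|\nu|=O(n)$.

On functions, commutators with $\lie{g}\oplus\lb$ are the Lie algebra action.
All weights in the above sum have size $O(n)$.
So applying $O(n)$ raising operators turns $f$ into a non-zero sum of highest weight vectors of distinct $R_\nu$.
The elements of a basis of the cocharacter lattice of $T$ act with integer eigenvalues of size $O(n)$, so a polynomial of degree $O(n)$ in them isolates one of these vectors.
Applying $O(n)$ lowering operators, we get $R_\nu\subset J_{O(n)}$ for some $\nu\in\Lambda^+$ with $|\nu|=O(n)$.

Let $\nu^*$ be the highest weight of the $L$-module $E_\nu^*$.
Choose a positive integer $t=O(n)$ such that $\nu_1\coloneqq t\varpi+\nu^*$ is $G$-dominant.
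The $L$-module $E_{\nu_1}\otimes E_\nu$ contains the character $t\varpi$.
The corresponding vector is a highest weight vector in $V_{\nu_1}\otimes V_\nu$.
Taking its matrix coefficients, we see that $R_{t\varpi}$ is contained in the span of $R_{\nu_1}R_\nu$.

By \eqref{eq:capelli}, there is now a non-zero $z_0\in Z$ of degree $O(n)$ of the form $z_0=\sum_ia_i'aa_i''$.
Here $a_i'\in F^\infty$ has amplitude $O(n)$, and $a_i''\in F^{O(n)}$.
Lemma \ref{lem:cutoff} gives a non-zero $y\in Z$ of degree $O(n)$ with $ya_i'\in\cB_\infty$ and $a_i''y\in\cB_{O(n)}$.
The element $yz_0y$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:Bernstein}
There are a positive integer $C_1$ and a constant $c>0$ such that the following hold for every $\cB_\infty$-module $M$ and every $0\neq u\in M$.
\begin{enumerate}
\item For $n\geq1$, no non-zero element of $\cB_n$ annihilates $\cB_{C_1n}u$.
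\item $\liminf_{n\to\infty}n^{-d}\dim\cB_nu\geq c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the decreasing ideals $I_n\coloneqq\{z\in Z: z\cB_nu=0\}$.
Since $1\notin I_0$, there is a point $\eta_0\in\Var(I_0)$.
Choose a chamber $\cC$ with $\re\eta_0-\zeta\in\overline{\cC}$, and let $\mu_1,\ldots,\mu_\ell$ be the elements chosen in $\cC$.
For $\mu=\mu_i$ and $r\in\Sigma_\mu$, the entries of $\varphi^r$ and $\psi^r$ lie in $\cB_1$.
Therefore $\tau^r(I_{n+1})\subset I_n$.
By Proposition \ref{prop:move},
\[
\eta\in\Var(I_n),\quad\re\eta-\zeta\in\overline{\cC}\quad\Longrightarrow\quad\eta+\mu_i\in\Var(I_{n+1}).
\]
The second condition is preserved by adding $\mu_i$.
Hence $\Var(I_{\ell n})$ contains the grid $\{\eta_0+\sum_in_i\mu_i: n_i\in\ZZ,\ 0\leq n_i\leq n\}$.
It follows that $I_{\ell n}$ contains no non-zero polynomial of degree at most $n$.

Put $C_1\coloneqq(\ell+1)C_0$.
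If $0\neq a\in\cB_n$ annihilated $\cB_{C_1n}u$, the element given by Lemma \ref{lem:central} would lie in $I_{\ell C_0n}$.
This is a contradiction, and (1) is proved.

By (1), the space $\cB_n$ embeds in $\Hom(\cB_{C_1n}u,\cB_{(C_1+1)n}u)$.
So
\[
(\dim\cB_{(C_1+1)n}u)^2\geq\dim\cB_n .
\]
Choose $d$ algebraically independent generators $f_i\in F$ of $R$, and $d$ generically independent vector fields $\theta_i$ from $\lie{g}$.
The ordered monomials $f^\alpha\theta^\beta$ are linearly independent, so $\dim F^n\geq\binom{n+2d}{2d}$.
Since $\cD_X$ is a domain, right multiplication by a suitable $y_{O(n)}$ embeds $F^n$ in $\cB_{O(n)}$.
Thus $\dim\cB_n$ is at least a positive constant times $n^{2d}$, and (2) follows.
\end{proof}

\subsection{Holonomicity}\label{sub:holonomic}

An \'etale morphism $U\to X$ induces a homomorphism $\cD_X\to\cD_U$.

\begin{corollary}\label{cor:etale}
Let $U\to X$ be \'etale with $U$ affine.
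Every holonomic $\cD_U$-module $M$ has finite length over $\cB_\infty$, and hence over $\cB$.
\end{corollary}

\begin{proof}
By Fact \ref{fact:growth}, there are a filtration and a constant $C$ with $FM_n\subset M_{n+1}$ and $\dim M_n\leq Cn^d$ for large $n$.
Let $M^0\subsetneq\cdots\subsetneq M^s$ be $\cB_\infty$-submodules.
Choose $n_0$ and $u_i\in(M^i\setminus M^{i-1})\cap M_{n_0}$, and let $\bar u_i$ be the image of $u_i$ in $M^i/M^{i-1}$.
Then
\[
\sum_{i=1}^s\dim\cB_n\bar u_i\leq\dim M_{n+n_0}.
\]
Theorem \ref{thm:Bernstein} (2) gives $s\leq C/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
We take $k=0$, so that $\cB_\infty=F^\infty$.
By the \v{C}ech complex, $H^i(X,\cM)$ is a subquotient of a finite sum of modules $\Gamma(U,\cM)$ with $U$ affine open.
By Corollary \ref{cor:etale}, it has finite length over the finitely generated algebra $F^\infty$, and hence over $\cD_X$.
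Its Gelfand--Kirillov dimension is at most $d$ by Fact \ref{fact:growth}.
This proves (2).

Let $J$ be a non-zero two-sided ideal of $\cD_X$, and choose $F$ to contain a non-zero $a\in J$.
Since $a$ annihilates $\cD_X/J$, Theorem \ref{thm:Bernstein} (1) shows that $\cD_X/J=0$.
Thus $\cD_X$ is simple.

The group $KN$ has no non-trivial character, so $X$ has a $G$-invariant volume form.
This form identifies $\sD_X$ with its opposite.
The bimodule $\sD_X$ then becomes a holonomic module on $X\times X$ supported on the diagonal, with global sections $\cD_X$.
Apply the first paragraph to $X\times X$ and the group $G\times G$.
We find that $\cD_X$ is a finitely generated module over a finitely generated subalgebra of $\cD_{X\times X}=\cD_X\otimes\cD_X$.
So it is a finitely generated bimodule over a finitely generated subalgebra of itself, and hence a finitely generated algebra.
Choosing $F$ to generate $\cD_X$, we get the inequality in (1) from Theorem \ref{thm:Bernstein} (2).

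For (3) we use the usual localization estimate; compare \cite[Lemma 3.2]{LS06}.
Let $X_f$ be affine.
Choose a finite-dimensional generating subspace $F$ of $\cD_X$ that contains $1$ and $f$ and is stable under $\ad f$.
Choose $e\geq1$ with $(\ad f)^eF=0$.
By \eqref{eq:ore} and induction,
\[
(F+\CC f^{-1})^n\subset f^{-en}F^{(e+1)n}.
\]
Hence the finitely generated $\cD_{X_f}$-module $M[f^{-1}]$ has Gelfand--Kirillov dimension at most $d$.
It is the space of sections of $\sD_X\otimes_{\cD_X}M$ on $X_f$, and it is holonomic by Fact \ref{fact:growth}.
\end{proof}

\subsection{Direct product}

We return to the general algebra $\cB$ of Subsection \ref{sub:walls}.

\begin{theorem}\label{thm:product}
Let $\sA_Y$ be a TDO on a smooth variety $Y$ whose quasi-coherent modules are all acyclic.
For any holonomic $\sA_Y\boxtimes\sD_X$-module $\cM$ and $i\in\NN$, the $\cA_Y\otimes\cB$-module $H^i(Y\times X,\cM)$ has finite length.
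\end{theorem}

\begin{proof}
Let $U\subset X$ be affine open, and let $\cN$ be the direct image of $\cM|_{Y\times U}$ under the affine morphism $Y\times U\to Y$.
Since $\cN$ is acyclic, so is $\cM|_{Y\times U}$.
By the \v{C}ech complex of an affine covering of $X$, it suffices to show that $\Gamma(\cN)$ has finite length.

Put $e\coloneqq\dim Y$.
Cover $Y$ by finitely many affine open subsets $V$ on which $\sA_Y$ is trivial and which admit \'etale maps to $\Gm^e$.
The variety $\Gm^e\times X$ is of the kind considered in this section, for the group $\Gm^e\times G$.
If we extend the $v_j$ and $\zeta$ by zero, the associated subalgebra is $\cD_{\Gm^e}\otimes\cB$.
By Corollary \ref{cor:etale}, $\Gamma(V,\cN)=\Gamma(V\times U,\cM)$ has finite length over this algebra.
Hence chains of quasi-coherent $\sA_Y\otimes\cB$-submodules of $\cN$ have bounded length.

Let $M'$ be an $\cA_Y\otimes\cB$-submodule of $\Gamma(\cN)$, and let $\cN'$ be the image of $\sA_Y\otimes_\CC M'\to\cN$.
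The functor $\Gamma$ is exact and commutes with direct sums, so $\Gamma(\cN')=M'$.
Thus $M'\mapsto\cN'$ preserves strict inclusions, and the assertion follows.
\end{proof}

\section{Spherical varieties}

In this section, we prove Theorem \ref{intro:spherical}.
Let $X$ now be a smooth spherical $G$-variety of induced type.
Its open orbit $X_0$ is also the open orbit of $X'\coloneqq G\times^PS$.

The $L$-stable prime divisors of $S$ are finite in number, and removing them leaves a smooth affine variety.
So we may and do assume that $X'\setminus X_0$ has codimension at least two in $X'$.

\subsection{Quasi-affine case}

Each $G$-stable divisor of $X$ imposes one inequality on highest weights.
These inequalities need not satisfy \eqref{eq:center}.
We achieve that condition by adding one variable for each divisor, as in the Cox construction.

\begin{proposition}\label{prop:quasiaffine}
If $X$ is quasi-affine, then $H^i(X,\cM)$ has finite length over $\cD_X$ for every holonomic $\sD_X$-module $\cM$.
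\end{proposition}

\begin{proof}
We use the notation of Section 3 for $G/N$.
Thus $K$ is trivial, $\sigma=\rho$ and $\Lambda$ is the character lattice of $T$.
Since $X'=(G/N\times S)/L$, we have
\[
\cO(X_0)=\cO(X')=\bigoplus_\nu O_\nu,\qquad O_\nu\coloneqq(R_\nu\otimes\cO(S))^L .
\]
By sphericity, each $O_\nu$ is zero or an irreducible $G$-module.

Let $D_1,\ldots,D_k$ be the $G$-stable prime divisors of $X$.
The order of vanishing along $D_j$ is $G$-invariant, so it is constant on $O_\nu\setminus\{0\}$.
Multiplying highest weight vectors shows that it is an additive function on the monoid $\{\nu: O_\nu\neq0\}$.
A positive multiple of this function extends to a homomorphism $v_j\colon\Lambda\to\ZZ$.
Since $X$ is normal,
\begin{equation}\label{eq:functions}
\cO(X)=\bigoplus_{v_1(\nu),\ldots,v_k(\nu)\geq0}O_\nu .
\end{equation}

Put $\widetilde G\coloneqq G\times\Gm^k$, $\widetilde L\coloneqq L\times\Gm^k$ and $\widetilde X\coloneqq\widetilde G/N$.
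On $\Lambda\times\ZZ^k$, define
\[
\tilde v_j(\nu,m)\coloneqq v_j(\nu)+m_j .
\]
The central element $\zeta\coloneqq\bigl(0,(v_j(\rho)-1/2)_j\bigr)$ satisfies \eqref{eq:center} for these forms.
Let $R^+\subset\cO(\widetilde X)$ and $\cB\subset\cD_{\widetilde X}$ be the associated subspace and subalgebra.

Let $\Gm^k$ act trivially on $S$.
Then $p\colon\widetilde X\times S\to X'$ is a principal $\widetilde L$-bundle.
The algebra $\cA\coloneqq(\cB\otimes\cD_S)^{\widetilde L}$ acts on $X'$ by differential operators.
It preserves $(R^+\otimes\cO(S))^{\widetilde L}$, which equals $\cO(X)$ by \eqref{eq:functions}.
Since $X$ is quasi-affine, the restrictions of these operators to $X_0$ extend to $X$.
We obtain a homomorphism $\cA\to\cD_X$.

Let $U\subset X_0$ be affine open and $\cM_0$ a holonomic $\sD_U$-module.
The space $M\coloneqq\Gamma(p^{-1}(U),p^*\cM_0)$ is the space of global sections of a holonomic module on $\widetilde X\times S$, namely the direct image of $p^*\cM_0$.
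By Theorem \ref{thm:product} with $Y=S$, it has finite length over $\cB\otimes\cD_S$.
By Lemma \ref{lem:invariant}, $M^{\widetilde L}=\Gamma(U,\cM_0)$ has finite length over $\cA$.
Lemma \ref{lem:generic} completes the proof.
\end{proof}

\subsection{General case}

Let $\cL_1,\ldots,\cL_s$ be line bundles on $X$ and $c\in\CC^s$.
Let $p\colon\widehat X\to X$ be the corresponding principal bundle under $\widehat T\coloneqq\Gm^s$, with Euler vector fields $\theta_1,\ldots,\theta_s$.
The twists in Theorem \ref{intro:spherical} are the TDOs
\[
\sA_X=(p_*\sD_{\widehat X})^{\widehat T}/(\theta_1-c_1,\ldots,\theta_s-c_s).
\]

\begin{proof}[Proof of Theorem \ref{intro:spherical}]
Adding a line bundle with exponent zero does not change $\sA_X$.
So we may assume that one of the $\cL_j$ is ample, and then $\widehat X$ is quasi-affine.
After replacing $G$ by a finite covering, all the $\cL_j$ are $G$-linearized \cite{KKLV}.
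Thus $\widehat X$ is a spherical $G\times\widehat T$-variety.

We check that $\widehat X$ is of induced type.
The linearized bundles $\cL_j|_{X_0}$ extend to the smooth variety $X'$, since the complement has codimension at least two.
The resulting principal bundle over $X'$ is $G\times^P\widehat S$, where $\widehat S$ is its restriction to $S$.
The variety $\widehat S$ is smooth and affine.
The group $N$ acts trivially on it, because $N$ acts trivially on $S$ and has no non-trivial homomorphism to $\widehat T$.
Hence Proposition \ref{prop:quasiaffine} applies to $\widehat X$.

Define a $\sD_{\widehat X}$-module $\widehat\cM$ by
\[
p_*\widehat\cM=p_*\sD_{\widehat X}\otimes_{(p_*\sD_{\widehat X})^{\widehat T}}\cM .
\]
In a local trivialization of $p$ it is $\cM\boxtimes\cO_{\widehat T}\,t^c$, so it is holonomic.
The group $\widehat T$ acts through the first tensor factor, and $(p_*\widehat\cM)^{\widehat T}=\cM$.
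Since $p$ is affine, $H^i(\widehat X,\widehat\cM)^{\widehat T}=H^i(X,\cM)$.
By Proposition \ref{prop:quasiaffine} and Lemma \ref{lem:invariant}, this space has finite length over $\cD_{\widehat X}^{\widehat T}$.
That algebra acts through $\cA_X$, which proves the theorem.
\end{proof}

\begin{corollary}\label{cor:local}
Let $Y$ be an affine spherical variety of induced type, possibly singular, and put $A\coloneqq\cO(Y)$.
For every $0\neq f\in A$ and every ideal $I\subset A$, the modules $A[f^{-1}]$ and $H^i_I(A)$ have finite length over the ring of differential operators of $A$.
\end{corollary}

\begin{proof}
Let $X$ be the smooth locus of $Y$.
By normality, the ring in question is $\cD_X$, and $A[f^{-1}]=\Gamma(X,\cO_X[f^{-1}])$.
Apply Theorem \ref{intro:spherical}.
Local cohomology is computed by a finite complex of finite sums of such localizations.
\end{proof}

\subsection{A non-simple example}

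The simplicity in Theorem \ref{intro:main} does not extend to the setting of Theorem \ref{intro:spherical}, even for quasi-affine horospherical homogeneous spaces.

\begin{proposition}\label{prop:example}
Let $\mathbf{Q}\subset\PP^7$ be a smooth quadric, and let $X$ be the punctured affine cone over the Segre embedding of $\mathbf{Q}\times\PP^1$.
Then $\cD_X$ is not simple.
\end{proposition}

\begin{proof}
Take a linear subspace $\PP^3\subset\mathbf{Q}$.
Its normal bundle is $\Omega^1_{\PP^3}(2)$, with determinant $\cO(2)$.
Let $\cN$ be the $\sD$-module direct image of $\cO_{\PP^3}$ to $\mathbf{Q}$.
The sheaf $\cN(m)$ has an exhaustive filtration with quotients $\Sym^j(\Omega^1_{\PP^3}(2))(m+2)$ for $j\geq0$.
By the Borel--Weil--Bott theorem, $H^0(\cN(m))\neq0$ exactly when $m\geq-2$, and $H^1(\cN(m))=0$ for $m\geq-2$.

Let $\cM$ be the pullback of $\cN\boxtimes\cO_{\PP^1}$ to $X$.
The K\"unneth formula gives
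\[
H^1(X,\cM)=\bigoplus_{m\in\ZZ}H^1\bigl(\mathbf{Q}\times\PP^1,\cN(m)\boxtimes\cO(m)\bigr)
=H^0(\cN(-2))\otimes H^1(\PP^1,\cO(-2)).
\]
This non-zero $\cD_X$-module is concentrated in the degree $m=-2$.
Its annihilator is therefore a proper two-sided ideal containing all homogeneous functions of positive degree.
\end{proof}

\section{$\lie{n}$-cohomology}\label{sec:cohomology}

In this section, we apply Theorem \ref{thm:product} to $G/N$ with $k=0$.
The strategy is that of \cite[Section 5]{Ki24}: we realize the $\lie{n}$-cohomology as the $G$-invariant part of the cohomology of a holonomic complex.

\subsection{Finite length}

\begin{proof}[Proof of Theorem \ref{intro:cohomology}]
Put $V\coloneqq\Gamma(\cM)$.
By equivariance, the automorphism $(g,y)\mapsto(g,gy)$ of $G\times Y$ lifts to an automorphism of $\sD_G\boxtimes\sA_Y$.
Let $\cM'$ be the image of $\cO_G\boxtimes\cM$ under it.
This module is holonomic and acyclic, and $\Gamma(\cM')=\cO(G)\otimes V$.
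Under this identification, the vector fields of right translation on $G$ act by the tensor product of the right regular representation and $V$.
The diagonal copy of $\lie{g}$, defined by left translation on $G$ and by $\lie{g}\to\cA_Y$, acts by the left regular representation on $\cO(G)$ alone.

Let $p\colon G\times Y\to G/N\times Y$ be the projection, which is a principal $N$-bundle.
Trivialize the canonical bundles of $G$ and $G/N$ by invariant volume forms.
The relative tangent bundle is trivialized by $\lie{n}$, so the $\sD$-module direct image is
\[
p_+\cM'=\CC\otimes^L_{\cU(\lie{n})}p_*\cM' .
\]
Since $p$ is affine and $\cM'$ is acyclic, the hypercohomology groups of $p_+\cM'$ are the spaces $H_j(\lie{n};\cO(G)\otimes V)$.
The cohomology sheaves of $p_+\cM'$ are holonomic.
By Theorem \ref{thm:product} and the hypercohomology spectral sequence, each $H_j(\lie{n};\cO(G)\otimes V)$ has finite length over $\cA_Y\otimes\cD_{G/N}$.

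Left translation on $\cO(G)$ gives a rational $G$-action on this module.
Its differential is the action of the diagonal $\lie{g}$, so it is compatible with the $G$-action on the algebra.
The space of invariants is $H_j(\lie{n};V)$.
By Lemma \ref{lem:invariant}, it has finite length over $(\cA_Y\otimes\cD_{G/N})^G$.

The vector fields of right translation by $\lie{l}$ lie in $\cD_{G/N}^G$.
They lift to right translations on $G$, so they act on $H_j(\lie{n};V)$ in the usual way, up to a multiple of the character $\det\lie{n}$.
Finally, Poincar\'e duality identifies $H^i(\lie{n};V)$ with $H_{\dim\lie{n}-i}(\lie{n};V)$, again up to a character.
\end{proof}

\subsection{Branching problem}

Let $W_L$ be the Weyl group of $L$.
An $\lie{l}$-module $M$ is said to have a \textit{small Cartan subalgebra} if there is a subspace $\lie{c}^*\subset\lie{t}^*$ with the following property.
The variety of every associated prime of $M$ over the center of $\cU(\lie{l})$ is the image in $\lie{t}^*/W_L$ of a translate of $\lie{c}^*$.

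\begin{fact}[{\cite[Theorem 3.25]{Ki24b}}]\label{fact:Cartan}
Let $\cA$ be an algebra of at most countable dimension with a rational $L$-action by automorphisms.
Suppose that the differential of this action is the adjoint action given by an equivariant homomorphism $\cU(\lie{l})\to\cA$.
Then every irreducible $\cA$-module has a small Cartan subalgebra as an $\lie{l}$-module.
\end{fact}

We obtain the parabolic version of \cite[Theorem 1.4]{Ki24}.

\begin{corollary}\label{cor:Cartan}
In the setting of Theorem \ref{intro:cohomology}, $H^i(\lie{n};\Gamma(\cM))$ has a finite filtration by $\lie{l}$-submodules whose successive quotients have small Cartan subalgebras.
\end{corollary}

\begin{proof}
Take a composition series over $(\cA_Y\otimes\cD_{G/N})^G$, and apply Fact \ref{fact:Cartan} to the right action of $L$ on $G/N$.
Twisting by a character does not affect the conclusion.
\end{proof}

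For example, let $G$ be a subgroup of a connected reductive group $G'$, and let $V$ be an irreducible Harish-Chandra module or an irreducible highest weight module of $\lie{g}'$.
By \cite{BB81}, $V=\Gamma(\cM)$ for a holonomic twisted $\sD$-module $\cM$ on the flag variety $Y$ of $G'$, with an anti-dominant twist, and $\cU(\lie{g}')\to\cA_Y$ is surjective.
Hence, for every parabolic subgroup $P=LN$ of $G$, the space $H^i(\lie{n};V)$ has finite length over $(\cU(\lie{g}')\otimes\cD_{G/N})^G$ and has a filtration as in Corollary \ref{cor:Cartan}.

\end{document}
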